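\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}
\usepackage{booktabs}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tbeta}{\widetilde{\beta}}
\newcommand{\XAug}{[X \; \tX]}
\newcommand{\tran}{{\mathsf{T}}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\title{Whiteout by change of measure: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fixed-$X$ knockoff methods leave the analyst a great deal of freedom, yet for some designs no use of that freedom produces many discoveries. Li and Fithian (2021) proved this by bounding the expected number of rejections of every such method in terms of the coefficients and the eigenstructure of the least squares covariance matrix. We give a self-contained proof of their theorem in about a page. When the knockoff signs are fair coins, the number of rejections has an exponential tail. The Cauchy--Schwarz inequality transfers this tail to the true distribution, at a cost that adds up over the variables, and evaluating the knockoff constraint at one eigenvector bounds the total cost. The proof needs neither an optimal oracle procedure nor estimates of last passage times. It also gives an exponential tail bound, and smaller constants at all three FDR levels tabulated in the original paper.
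\end{abstract}

\section{Introduction}

\subsection{The fixed-$X$ knockoff filter}\label{sec:filter}

The fixed-$X$ knockoff filter of \citet{barber2015} tests the hypotheses $H_j:\,\beta_j=0$, $j=1,\ldots,d$, in the linear model $y\sim\cN_n(X\beta,\sigma^2I_n)$, and controls the false discovery rate (FDR) at a level $\alpha\in(0,1)$. The design $X\in\RR^{n\times d}$ has rank $d$, and we write $\Sigma=(X^\tran X)^{-1}$. Without looking at $y$, the analyst picks a diagonal matrix $D$ with $0\preceq D\preceq 2\Sigma^{-1}$ and a knockoff matrix $\tX$ with
\begin{equation}\label{eq:gram}
\tX^\tran\tX=X^\tran X,\qquad \tX^\tran X=X^\tran X-D.
\end{equation}
The analyst then computes a vector $W\in\RR^d$. It must be a function of $\XAug^\tran\XAug$ and $\XAug^\tran y$ (\emph{sufficiency}), and exchanging the columns $X_j$ and $\tX_j$ must negate $W_j$ and preserve the other entries (\emph{antisymmetry}).

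Let $\hat t$ be the smallest of the nonzero values $t\in\{|W_1|,\ldots,|W_d|\}$ for which
\begin{equation}\label{eq:threshold}
1+\#\{j:\,W_j\le -t\}\;\le\;\alpha\,\#\{j:\,W_j\ge t\},
\end{equation}
with $\hat t=\infty$ if there is none. The filter rejects $H_j$ when $W_j\ge\hat t$. We want to bound the number of rejections $R$, uniformly over all of the analyst's choices.

\subsection{Knockoffs as inference on independent signs}\label{sec:signs}

As in \citet{barber2019} and \citet{li2021}, put $\xi=\frac12(X+\tX)^\tran y$ and $Z=(X-\tX)^\tran y$. These statistics have two properties:
\begin{description}
\item[1. Independence] $\xi,Z_1,\ldots,Z_d$ are independent and $Z_j\sim\cN(D_{jj}\beta_j,\,2\sigma^2D_{jj})$, where $D$ is diagonal and $0\preceq D\preceq2\Sigma^{-1}$.
\item[2. Sign equivariance] $W=w(\xi,Z)$ for a function $w$ such that negating $Z_j$ negates $W_j$ and preserves the other entries of $W$.
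\end{description}
The first holds because $y$ is Gaussian and \eqref{eq:gram} gives
\[
(X+\tX)^\tran(X-\tX)=0,\qquad (X-\tX)^\tran(X-\tX)=2D,\qquad (X-\tX)^\tran X=D.
\]
The second holds because $(\xi,Z)$ determines $\XAug^\tran y$, and exchanging $X_j$ with $\tX_j$ negates $Z_j$ while preserving the Gram matrix, $\xi$, and the rest of $Z$.

From now on, a \emph{knockoff procedure} is any method that applies \eqref{eq:threshold} to a vector $W$ with these two properties. Both $D$ and $w$ may be chosen with knowledge of $\beta$ and $\sigma$. We allow ties and zeros in $|W|$ and zeros on the diagonal of $D$, and $\xi$ may be enlarged by any further information that keeps it independent of $Z$.

The definition also includes the \emph{whitening method} of \citet{li2021}. That method starts from $\tbeta\sim\cN_d(\beta,\sigma^2\Delta)$, independent of $\xi$, for a diagonal $\Delta\succeq\Sigma$. It uses $(\xi,|\tbeta|)$ to choose an ordering $[1],\ldots,[d]$ and guesses $\psi_j\in\{\pm1\}$ for the signs of $\tbeta$. Its rejections are those of \eqref{eq:threshold} with $W_{[i]}=(d+1-i)\,\psi_{[i]}\sgn(\tbeta_{[i]})$, and both properties hold with $D=2\Delta^{-1}$ and $Z=D\tbeta$.

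\subsection{Why are some designs hard for knockoffs?}

Let $\lambda_1\ge\cdots\ge\lambda_d>0$ be the eigenvalues of $\Sigma$, with unit eigenvectors $u_1,\ldots,u_d$. Sort the squared entries of $u_i$ as $u_{i,(1)}^2\le\cdots\le u_{i,(d)}^2$, and the squared coefficients as $\beta_{(1)}^2\ge\cdots\ge\beta_{(d)}^2$. \citet{li2021} introduced the quantities
\begin{equation}\label{eq:bk}
b_k(\Sigma)\;=\;\max_{i\le d}\,\lambda_i\sum_{j=1}^k u_{i,(j)}^2,
\end{equation}
which are large when a large eigenvalue has a dense eigenvector. Their main result (their Theorem~2) states that if $k$ is the smallest integer with
\begin{equation}\label{eq:condition}
\frac{2\beta_{(k)}^2}{\sigma^2b_k(\Sigma)}\;<\;-\frac12\log\alpha,
\end{equation}
then every knockoff procedure has $\EE R\le C_1^*(\alpha)k+C_2^*(\alpha)$, with constants depending on $\alpha$ alone. They call this loss of power \emph{whiteout}.

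Our proof explains whiteout as a shortage of information. Each rejection requires a fixed amount of evidence that the signs of $W$ are not fair coins. Variable $j$ can supply at most $\log2$ of such evidence, since it has only one sign, and at most $D_{jj}\beta_j^2/2\sigma^2$, the squared signal-to-noise ratio of $Z_j$. A large $b_k(\Sigma)$ forces the \emph{sum} of the $D_{jj}$ to be small once $k-1$ of them are set aside.

\begin{example}[Multiple comparisons to control]\label{ex:mcc}
In the leading example of \citet{li2021}, $\Sigma$ has unit diagonal and constant off-diagonal entries $\rho\in(0,1)$, so $b_1(\Sigma)\ge\lambda_1/d\ge\rho$. If $|\beta_j|\le\sigma\sqrt{2\log d}$ for all $j$ and $\alpha=0.05$, then Theorem~\ref{thm:main} below, with $k=\ell=1$, gives
\[
\EE R\;\le\;\frac{3.8\log d}{\rho}+3.8.
\]
For $d=10^6$ and $\rho=0.5$ this is less than $109$. Li and Fithian report an analytic bound of $387$ for this problem, and a simulated bound of $84$.
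\end{example}

\subsection{Related work}

The theorem is due to \citet{li2021}, and theirs is the only earlier proof we know of. After reducing to the whitening method, they show that an oracle ordering by conditional log-odds is optimal. They bound the oracle's rejections by the last passage time of a biased random walk, whose distribution they estimate with Stirling's formula, optional stopping, and a bound on the root of an auxiliary equation. They then bound each order statistic of the diagonal of $\Delta$ and count the large log-odds with a Gaussian tail integral. We use none of these results, but we keep their ideas of testing the matrix constraint against an eigenvector and of setting aside about $2k$ exceptional variables. Later work has extended the oracle ordering \citep{spector2022mlr} and partly mitigated whiteout by adding rejections to the filter \citep{luo2022}.

Our tools are standard. Exponential martingales of knockoff signs were used by \citet{katsevich2019} and \citet{katsevich2020} to bound false discoveries, and Proposition~\ref{prop:fair} is their argument in the case where every sign is fair. Comparing two distributions through the second moment of their likelihood ratio is the usual route to lower bounds in minimax testing \citep[see, e.g.,][]{ingster2003}. For knockoffs, \citet{barber2020} use likelihood ratios to measure departures from sign symmetry when bounding the FDR, and \citet{spector2022mrc} prove negative results on power for particular constructions. The entrywise constraint $D_{jj}\Sigma_{jj}\le2$, a relative of Proposition~\ref{prop:sum}, appears in \citet{chen2020}. What we add is the observation that the knockoff constraint bounds a sum of the $D_{jj}$, and that this sum is exactly what a change of measure to fair signs requires.

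\subsection{Outline of results}

Sections~\ref{sec:fair}--\ref{sec:main} contain the entire proof of the theorem, which we state as Theorem~\ref{thm:main}. The only outside result they use is the maximal inequality of \citet{ville1939}: a nonnegative supermartingale with $M_0=1$ satisfies $\PP(\max_iM_i\ge x)\le1/x$ for all $x>0$. Section~\ref{sec:random} recovers Li and Fithian's companion theorem for randomly placed signals, and Section~\ref{sec:discussion} discusses the scope of the argument and its constants. Section~\ref{sec:proofs} proves two supplementary results, on which Theorem~\ref{thm:main} does not depend.

\section{Bounding the number of rejections}

\subsection{Fair signs give few rejections}\label{sec:fair}

The level $\alpha$ enters through two constants,
\[
\gamma=\frac{1-\alpha}{1+\alpha}\qquad\text{and}\qquad\theta=\log(1+\gamma)+\alpha\log(1-\gamma).
\]
We have $\theta>0$, because $x\mapsto\log(1+x)+\alpha\log(1-x)$ vanishes at $0$ and is strictly increasing on $[0,\gamma]$.

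\begin{proposition}\label{prop:fair}
If the law of $W$ is unchanged by negating any one coordinate, then $\PP(R\ge r)\le e^{-\theta r}$ for all real $r>0$.
\end{proposition}

\begin{proof}
Condition on $|W|$ and list the nonzero entries of $W$ by decreasing magnitude, breaking ties by index. Their signs $s_1,s_2,\ldots$ are independent and uniform on $\{\pm1\}$, so $M_i=\prod_{h\le i}(1+\gamma s_h)$ is a nonnegative martingale with $M_0=1$. If $R>0$, the entries with $|W_j|\ge\hat t$ form an initial segment of the list. It has $R$ positive signs and, by \eqref{eq:threshold}, at most $\alpha R$ negative signs. Hence
\[
\max_iM_i\;\ge\;(1+\gamma)^R(1-\gamma)^{\alpha R}\;=\;e^{\theta R},
\]
and the maximal inequality gives the claim.
\end{proof}

\subsection{Change of measure: how unfair can the signs be?}

For a set $S\subseteq\{1,\ldots,d\}$ of exceptional variables, define
\[
K_S\;=\;|S|\log2+\sum_{j\notin S}\frac{D_{jj}\beta_j^2}{2\sigma^2}.
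\]
This is the cost of making every sign fair, by symmetrizing $Z_j$ for $j\in S$ and centering it for $j\notin S$.

\begin{proposition}\label{prop:change}
For every knockoff procedure, every fixed set $S$, and all $r>0$,
\[
\PP(R\ge r)\;\le\;e^{(K_S-\theta r)/2},\qquad\text{and}\qquad \EE R\;\le\;\frac{K_S+2}{\theta}.
\]
\end{proposition}

\begin{proof}
Let $P_j$ be the law of $Z_j$. For $j\in S$, let $Q_j$ be the equal mixture of the laws of $Z_j$ and $-Z_j$. For $j\notin S$, let $Q_j=\cN(0,2\sigma^2D_{jj})$. Let $\QQ$ be the distribution under which $\xi,Z_1,\ldots,Z_d$ are independent, $\xi$ keeps its law, and $Z_j\sim Q_j$. Each $Q_j$ is symmetric, so by sign equivariance Proposition~\ref{prop:fair} applies to $W=w(\xi,Z)$ under $\QQ$.

Write $L_j=dP_j/dQ_j$. For $j\in S$ we have $L_j\le2$, so $\EE_\QQ L_j^2\le2\,\EE_\QQ L_j=2$. For $j\notin S$,
\[
L_j=\exp\left(\frac{\beta_jZ_j}{2\sigma^2}-\frac{D_{jj}\beta_j^2}{4\sigma^2}\right),\qquad\text{so}\qquad \EE_\QQ L_j^2=\exp\left(\frac{D_{jj}\beta_j^2}{2\sigma^2}\right).
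\]
By independence, the likelihood ratio $L=\prod_jL_j$ has $\EE_\QQ L^2\le e^{K_S}$. The Cauchy--Schwarz inequality now gives
\[
\PP(R\ge r)\;=\;\EE_\QQ\big[L\,1\{R\ge r\}\big]\;\le\;\sqrt{\EE_\QQ L^2\cdot\QQ(R\ge r)}\;\le\;e^{(K_S-\theta r)/2}.
\]
Finally, $\EE R\le\int_0^\infty\min\{1,e^{(K_S-\theta r)/2}\}\,dr=(K_S+2)/\theta$.
\end{proof}

\subsection{Upper bounds for $D$: how much signal can survive?}

The design enters the proof only through the next inequality.

\begin{proposition}\label{prop:sum}
If $b_k(\Sigma)>0$, there is a set $T_k$ of $k-1$ indices, depending only on $\Sigma$ and $k$, such that every diagonal $D$ with $0\preceq D\preceq2\Sigma^{-1}$ satisfies
\[
\sum_{j\notin T_k}D_{jj}\;\le\;\frac{2k}{b_k(\Sigma)}.
\]
\end{proposition}

\begin{proof}
Let the eigenpair $(\lambda,v)$ attain the maximum in \eqref{eq:bk}, and let $T_k$ index the $k-1$ smallest values of $v_j^2$. For $j\notin T_k$, the value $v_j^2$ is at least the average of the $k$ smallest, so $\lambda v_j^2\ge b_k(\Sigma)/k$. Therefore
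\[
\frac{b_k(\Sigma)}{k}\sum_{j\notin T_k}D_{jj}\;\le\;\lambda\,v^\tran Dv\;\le\;2\lambda\,v^\tran\Sigma^{-1}v\;=\;2.\qedhere
\]
\end{proof}

It matters that we bound the sum directly. In Example~\ref{ex:mcc}, the order statistic bounds of \citet{li2021} say that the $j$th largest diagonal entry of $D$ is at most $2/(\rho j)$. Adding these up leaves a factor of $\log d$, whereas Proposition~\ref{prop:sum} with $k=1$ shows that the whole trace of $D$ is at most $2/\rho$.

\subsection{Uniform bounds for all knockoff procedures}\label{sec:main}

The theorem of \citet{li2021} now follows by choosing $S$.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$, and let $k,\ell\in\{1,\ldots,d\}$ with $b_k(\Sigma)>0$. Every knockoff procedure at level $\alpha$ satisfies
\begin{equation}\label{eq:general}
\EE R\;\le\;\frac1\theta\left((k+\ell-2)\log2+\frac{k\,\beta_{(\ell)}^2}{\sigma^2b_k(\Sigma)}+2\right).
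\end{equation}
In particular, for every $k$ satisfying \eqref{eq:condition}, including the smallest, $\EE R\le C_1^*(\alpha)k+C_2^*(\alpha)$ with
\[
C_1^*(\alpha)=\frac{2\log2-\frac14\log\alpha}{\theta},\qquad C_2^*(\alpha)=\frac2\theta.
\]
\end{theorem}

\begin{proof}
Let $S$ consist of $T_k$ together with the indices of the $\ell-1$ largest values of $\beta_j^2$. Then $|S|\le k+\ell-2$, and $\beta_j^2\le\beta_{(\ell)}^2$ for $j\notin S$. By Proposition~\ref{prop:sum},
\begin{equation}\label{eq:offS}
\sum_{j\notin S}\frac{D_{jj}\beta_j^2}{2\sigma^2}\;\le\;\frac{k\,\beta_{(\ell)}^2}{\sigma^2b_k(\Sigma)},
\end{equation}
so Proposition~\ref{prop:change} gives \eqref{eq:general}. For $\ell=k$, condition \eqref{eq:condition} makes the right side of \eqref{eq:offS} less than $-\frac k4\log\alpha$.
\end{proof}

Nothing is lost by taking $\alpha<1$, since \eqref{eq:condition} cannot hold otherwise. Under \eqref{eq:condition} the proof shows that $K_S\le\theta C_1^*(\alpha)k$, so Proposition~\ref{prop:change} also gives the tail bound
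\[
\PP\big(R\ge C_1^*(\alpha)k+x\big)\;\le\;e^{-\theta x/2}\qquad\text{for all }x\ge0.
\]
Table~\ref{table:bounds} compares our bounds with the six that Li and Fithian tabulate. Both the slope and the intercept are smaller in every case.

\begin{table}[t]
\centering
\caption{Upper bounds on $\EE R$ when $2\beta_{(\ell)}^2/(\sigma^2b_k(\Sigma))\le-\frac12\log\alpha$. Our bounds are rounded up.}
\vspace{2mm}
\begin{tabular}{@{}llccc@{}}\toprule
& & $\alpha=0.05$ & $\alpha=0.1$ & $\alpha=0.2$\\
& & $(\theta\approx0.5268)$ & $(\theta\approx0.4274)$ & $(\theta\approx0.2911)$\\\midrule
$\ell=k$ & \citet{li2021} & $7.0k+40$ & $10.6k+41$ & $19.1k+61$\\
& Theorem~\ref{thm:main} & $4.1k+3.8$ & $4.6k+4.7$ & $6.2k+6.9$\\[5pt]
$\ell=1$ & \citet{li2021} & $4.7k+43$ & $7.4k+45$ & $14.3k+66$\\
& Theorem~\ref{thm:main} & $2.8k+3.8$ & $3.0k+4.7$ & $3.8k+6.9$\\\bottomrule
\end{tabular}
\label{table:bounds}
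\end{table}

\subsection{Randomly placed signals}\label{sec:random}

An analyst who must choose $D$ before learning where the signals are will spend much of $\sum_jD_{jj}$ on null variables. Theorem~3 of \citet{li2021} quantifies this. Because our bound on $\EE R$ is linear in $K_S$, we obtain their result by averaging $K_S$ over the positions of the signals; the computation is in Section~\ref{sec:proofs}.

\begin{theorem}\label{thm:random}
Let $\beta$ be a uniformly random permutation, independent of $D$, of a fixed vector with $d_1\ge1$ nonzero entries, and put $\pi_1=d_1/d$. Suppose that $k\ge1$ is an integer, that $m=\lfloor k/\pi_1\rfloor\le d$, and that
\[
\frac{2\beta_{(k)}^2}{\sigma^2b_m(\Sigma)}\;<\;-\frac12\log\alpha.
\]
Then every knockoff procedure, even one whose function $w$ depends on $\beta$, has $\EE R\le C_1^*(\alpha)k+C_2^*(\alpha)$, with the constants of Theorem~\ref{thm:main}.
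\end{theorem}

\section{Discussion}\label{sec:discussion}

\subsection{What the change of measure does and does not show}

Choosing the best set $S$ in Proposition~\ref{prop:change} gives
\[
\EE R\;\le\;\frac1\theta\left(2+\sum_{j=1}^d\min\left\{\log2,\;\frac{D_{jj}\beta_j^2}{2\sigma^2}\right\}\right).
\]
An analyst can evaluate this for a proposed knockoff matrix and plausible signal sizes before seeing $y$. We never used the ``$1+$'' in \eqref{eq:threshold}, so all of our bounds also hold for the more liberal filter that omits it.

The argument avoids optimizing over $w$ because every $w$ produces fair signs under $\QQ$. For the same reason it does not identify the best $w$. The optimal oracle of \citet{li2021}, and the simulation bounds that rest on it, remain separate results.

\subsection{Very small FDR levels}

In one regime our constants are worse than the original ones. As $\alpha\to0$, our slope $C_1^*(\alpha)$ grows like a multiple of $\log(1/\alpha)$, while the slope in Li and Fithian's proof tends to $4$. On the other hand, our intercept stays bounded while theirs diverges. The theorem asks only that the constants depend on $\alpha$ alone, but the logarithm can be removed if desired. It suffices to combine Proposition~\ref{prop:sum} and the martingale of Proposition~\ref{prop:fair} with their device of counting large log-odds.

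\begin{proposition}\label{prop:small}
Under \eqref{eq:condition}, every knockoff procedure has $\EE R\le(3+o(1))\,k+(1+o(1))\,\alpha^{-1/2}$, where the $o(1)$ terms depend only on $\alpha$ and vanish as $\alpha\to0$.
\end{proposition}

\section{Proofs of the supplementary results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:random}}

\begin{proof}
Condition on $D$. Let $S$ consist of the non-null indices in $T_m$ together with the indices of the $k-1$ largest values of $\beta_j^2$. Then
\[
K_S\;\le\;\Big(k+\sum_{j\in T_m}1\{\beta_j\ne0\}\Big)\log2+\frac{\beta_{(k)}^2}{2\sigma^2}\sum_{j\notin T_m}D_{jj}\,1\{\beta_j\ne0\}.
\]
Each indicator has mean $\pi_1$, and $\pi_1m\le k$. By Proposition~\ref{prop:sum},
\[
\EE K_S\;\le\;(k+\pi_1m)\log2+\frac{\pi_1m\,\beta_{(k)}^2}{\sigma^2b_m(\Sigma)}\;\le\;\Big(2\log2-\frac14\log\alpha\Big)k.
\]
Apply Proposition~\ref{prop:change} conditionally on $\beta$ and take expectations.
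\end{proof}

\subsection{Proof of Proposition~\ref{prop:small}}

\begin{proof}
Put
\[
c=-\frac12\log\alpha,\qquad a=\frac{1+\sqrt\alpha}{1+\alpha},\qquad \theta'=\log a+\alpha\log(a\sqrt\alpha).
\]
Then $a\sqrt\alpha<1<a$. Also $\theta'>0$, since $\theta'/(1+\alpha)$ is the Kullback--Leibler divergence between the Bernoulli laws with means $\alpha/(1+\alpha)$ and $\sqrt\alpha/(1+\sqrt\alpha)$.

Condition on $(\xi,|Z|)$, which determines $|W|$. The signs of the nonzero $W_j$ are independent, and the odds that $W_j>0$ are at most $e^{\eta_j}$, where $\eta_j=|\beta_jZ_j|/\sigma^2$. Let $N=\#\{j:\,\eta_j>c\}$. Give each positive entry of $W$ the factor $a$ and each negative entry the factor $a\sqrt\alpha$, and divide the factor by $a$ if $\eta_j>c$. A divided factor is at most $1$. Any other factor has mean at most
\[
\frac{1}{1+\sqrt\alpha}\cdot a+\frac{\sqrt\alpha}{1+\sqrt\alpha}\cdot a\sqrt\alpha\;=\;1.
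\]
The running product of the factors, taken in the order used for Proposition~\ref{prop:fair}, is thus a nonnegative supermartingale. If $R>0$ it reaches at least $a^{-N}e^{\theta'R}$, by \eqref{eq:threshold}. The maximal inequality gives $\PP(R\ge r\mid\xi,|Z|)\le\min\{1,a^Ne^{-\theta'r}\}$, and integrating gives
\[
\EE R\;\le\;\frac{\EE N\cdot\log a+1}{\theta'}.
\]

Now $\eta_j\sim|\cN(\mu_j,2\mu_j)|$ with $\mu_j=D_{jj}\beta_j^2/\sigma^2$. By Markov's inequality for $\eta_j^2$, and then by treating $\mu_j\le c$ and $\mu_j>c$ separately,
\[
\PP(\eta_j>c)\;\le\;\min\left\{1,\;\frac{\mu_j^2+2\mu_j}{c^2}\right\}\;\le\;\frac{c+2}{c^2}\,\mu_j.
\]
By \eqref{eq:condition} and \eqref{eq:offS} with $\ell=k$, there is a set $S$ with $|S|\le2k$ and $\sum_{j\notin S}\mu_j\le ck$. Hence $\EE N\le(3+2/c)k$. The claim follows because $c\to\infty$ and $\theta'\sim\log a\sim\sqrt\alpha$ as $\alpha\to0$.
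\end{proof}

\end{document}
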